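\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sph}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\operatorname{In}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cd}{\operatorname{cd}}

\title[Borel--Serre duality for building lattices]{Borel--Serre duality for non-uniform lattices in thick buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute cohomology with group ring coefficients for all lattices in sufficiently thick $2$-spherical buildings, and for Kac--Moody groups of arbitrary type over large finite fields. It is a completion of the compactly supported cohomology of the building. This extends the theorem of Davis, Dymara, Januszkiewicz, Meier and Okun on uniform lattices. When the Weyl group is a virtual duality group we obtain a duality theorem of Borel--Serre type. We also find the cohomological dimension of these lattices and bound their finiteness length.
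\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the cohomology with group ring coefficients of non-uniform lattices in thick buildings, and deduce a duality between their homology and cohomology. No arithmetic structure is assumed.

Let $\Phi$ be a building of type $(W,S)$, with $S$ finite, in which every panel of type $s$ has $q_s+1<\infty$ chambers. Put $q=\min q_s$, and let $X$ be the Davis realization of $\Phi$. A group $\Gamma$ acting on $\Phi$ by type preserving automorphisms is a \emph{lattice} if the chamber stabilizers $\Gamma_c$ are finite and
$$\sum_{c\in\Gamma\backslash\Phi}|\Gamma_c|^{-1}<\infty .$$
If $\Gamma\backslash \Phi$ is finite, then $H^*(\Gamma;\ZZ\Gamma)=H^*_c(X)$. This was computed by Borel and Serre \cite{BS} for Bruhat--Tits buildings, and in \cite{DDJMO} for all buildings. Our subject is the remaining problem of non-uniform lattices. These have finite subgroups of unbounded order, and the equality above fails for them.

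Recall that $(W,S)$ is \emph{$2$-spherical} if any two elements of $S$ generate a finite group. We prove the following.

\begin{Thm}\label{main}
For every $(W,S)$ there is a number $q_0$ with the following property. Suppose that $q\geq q_0$ and that one of these conditions holds.
\begin{enumerate}
\item[(i)] $(W,S)$ is $2$-spherical and $\Gamma$ is any lattice.
\item[(ii)] $\Phi=\Phi_+\times\Phi_-$ is the product of the halves of a twin building. The group $\Gamma$ acts by type preserving automorphisms of the twin building, with finite stabilizers on $\Phi$ and finitely many orbits on pairs of opposite chambers.
\end{enumerate}
Then $X$ is an increasing union of $\Gamma$-invariant cocompact subcomplexes $X_n$ such that, for every commutative ring $\kk$:

a) The restriction maps $H^i_c(X;\kk)\to H^i_c(X_n;\kk)$ are surjective, their kernels intersect in zero, and there is an isomorphism of $\Gamma$-modules
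$$H^i(\Gamma;\kk\Gamma)\cong\varprojlim H^i_c(X_n;\kk).$$

b) $H^i(\Gamma;\kk\Gamma)\neq0$ if and only if $H^i(W;\kk W)\neq0$.
\end{Thm}

Case (ii) includes the split Kac--Moody groups over $\mathbb F_q$, for any generalized Cartan matrix. An explicit formula for $H^i(\Gamma;\kk\Gamma)$ is given in Theorem \ref{main1}.

The proof occupies section \ref{proof}. We outline it here.

The groups $H^*(\Gamma;\ZZ\Gamma)$ are computed by cochains on $X$ whose support is proper over $\Gamma\backslash X$. So we have to cut off the cusps of $\Gamma\backslash X$ without creating compactly supported cohomology in new degrees. Call a set of chambers dense if it contains almost all of each panel that it meets. We show that the compactly supported cohomology of any dense set has the same shape as that of the whole building. A filtration reduces this to finite spherical buildings, where a cycle can be shortened by coning it off from a random chamber.

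It remains to exhaust $\Phi$ by dense cocompact sets. In case (ii) the codistance provides them. In case (i) there is no reduction theory to appeal to. We remove a set of small volume, and then keep removing every residue of which too large a part is already missing. An expansion estimate shows that the removed volume stays small.

The closest earlier work on the non-uniform case is that of Studenmund and Wortman \cite{SW}. They introduced semiduality groups, for which the main requirement is that $H^*(\Gamma;\kk\Gamma)$ be flat and concentrated in one degree. They conjectured that arithmetic groups over function fields are virtually of this kind over $\ZZ[1/p]$, and proved it for those acting on products of trees. We know of no earlier computation for general lattices, or for Kac--Moody groups of general type.

Several of our tools are borrowed. For the full building, Proposition \ref{free} is the decomposition theorem of \cite{DDJMO}. The codistance filtration and the complexes of chambers opposite to a given one were used by Abramenko \cite{Ab} to study finiteness properties. Random cones come from \cite{Gr} and \cite{LMM}. The angle estimates follow \cite{DJ} and \cite{Ka}, and the hierarchy of thresholds in \S\ref{trunc} is modelled on the local-to-global arguments of \cite{KKL} and \cite{EK}.

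Section \ref{cons} contains the applications. The principal one is Theorem \ref{duality}. It expresses the cohomology of $\Gamma$ through its homology when $W$ is a virtual duality group; the role of the dualizing module is played by a tower of quotients of the Steinberg module. We also compute the cohomological dimension of $\Gamma$, and sharpen for these lattices the bound of Gandini \cite{Ga} on the finiteness length.

Our results are limited to large $q$. We do not know whether $2$-sphericity can be dropped in (i), and we prove no lower bounds on the finiteness length.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Notation}
We use \cite{AB} for buildings and \cite{Da} for their Davis realizations. A building is identified with its set of chambers; $\delta$ is the Weyl distance and $d=\ell\circ\delta$ is the gallery distance. For a residue $R$ and a chamber $x$, the gate $\pr_Rx\in R$ satisfies
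$$d(x,y)=d(x,\pr_Rx)+d(\pr_Rx,y)\qquad\text{for all } y\in R.$$
We put $[x,y]=\{z: d(x,z)+d(z,y)=d(x,y)\}$. This set lies in every apartment containing $x$ and $y$.

Let $\Sph$ be the poset of subsets $T\subset S$ with $W_T$ finite, and put
$$m=\max_{T\in\Sph}|W_T|,\qquad \eps_0=\frac1{10m^5}.$$
For $w\in W$ the set $\In(w)=\{s:\ell(ws)<\ell(w)\}$ belongs to $\Sph$, and $w$ is the longest element of $wW_{\In(w)}$.

Let $K$ be the order complex of $\Sph$. For $U\subset S$, the subcomplex $K^U$ consists of the chains whose smallest member meets $U$. The space $X$ is the order complex of the poset of residues with type in $\Sph$. It is locally finite and contractible \cite[Chapter 18]{Da}. For $Z\subset\Phi$, the subcomplex $X_Z$ consists of the chains whose smallest member meets $Z$.

A set of chambers $Z$ in a building is \emph{$\eps$-dense} if $|\pi\setminus Z|\leq\eps|\pi|$ for every panel $\pi$ which meets $Z$. A union of $\eps$-dense sets is $\eps$-dense.

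\subsection{Coefficient systems}
By a \emph{system} we mean a contravariant functor $A$ from $\Sph$ to abelian groups. Thus we have groups $A^T$ and maps $A^U\to A^T$ for $T\subset U$. A system defines a cochain complex $C^*(K;A)$, in which the simplex $T_0\subset\dots\subset T_i$ contributes the summand $A^{T_0}$.

For $Z\subset\Phi$, let $A(Z)^T$ be the free abelian group on the symbols $[R]$, where $R$ is a residue of type $T$ meeting $Z$. The map $A(Z)^U\to A(Z)^T$ sends $[R]$ to the sum of all $[R']$ such that $R'\subset R$ has type $T$ and meets $Z$. Then
\begin{equation}\label{cc}
C^*_c(X_Z;\kk)=C^*(K;A(Z)\otimes\kk).
\end{equation}
For $Z\subset Z'$, restriction of cochains comes from the surjection $A(Z')\to A(Z)$ which kills the residues disjoint from $Z$.

For $V\in\Sph$, the \emph{elementary} system $\ZZ_V$ has value $\ZZ$ on the subsets of $V$, with identity maps, and value zero elsewhere. It is projective, because $\Hom(\ZZ_V,A)=A^V$. Also
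\begin{equation}\label{elem}
C^*(K;\ZZ_V\otimes\kk)=C^*(K,K^{S\setminus V};\kk).
\end{equation}
A direct sum of elementary systems is called \emph{free}.

Order $S$. For a system $A$ and $T\in\Sph$, form the complex
$$C_T(A):\qquad\cdots\to\bigoplus_{|U\setminus T|=2}A^U\to\bigoplus_{|U\setminus T|=1}A^U\to A^T,$$
where $U$ runs over the members of $\Sph$ containing $T$. The differential is the alternating sum of the maps $A^U\to A^{U\setminus\{s\}}$, $s\in U\setminus T$. Let $D^T(A)$ be the cokernel of the last arrow.

\begin{Lem}\label{crit}
a) A system $A$ is free if and only if, for each $T\in\Sph$, the group $D^T(A)$ is free abelian and $C_T(A)$ is a resolution of it. In that case $A\cong\bigoplus_TD^T(A)\otimes\ZZ_T$.

b) A direct summand of a free system is free.
\end{Lem}

\begin{proof}
The complex $C_T(\ZZ_V)$ is zero if $T\not\subset V$, is the augmented chain complex of a simplex if $T\subsetneq V$, and is $\ZZ$ if $T=V$. So the condition is necessary.

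Conversely, choose sections $D^T(A)\to A^T$. They define a map from $M=\bigoplus_TD^T(A)\otimes\ZZ_T$ to $A$, and each $C_T(M)\to C_T(A)$ is a quasi-isomorphism. If $M^U\to A^U$ is bijective for all $U\supsetneq T$, it follows that $M^T\to A^T$ is bijective. Descending induction on $T$ gives (a). The condition in (a) passes to direct summands, which gives (b).
\end{proof}

\subsection{Dense sets in spherical buildings}
Let $\Delta\subset\Phi$ be a residue of type $I\in\Sph$. We view it as a simplicial complex in the usual way: a simplex of type $J\subset I$ is a residue of type $I\setminus J$, and the empty simplex is $\Delta$ itself. For $Y\subset\Delta$ and $J\subset I$, let $Y_J$ be the subcomplex formed by those faces of chambers of $Y$ whose type is contained in $J$.

\begin{Prop}\label{sph}
Let $Y$ be a nonempty $2\eps_0$-dense subset of the building $\Delta$. Then $\widetilde H_i(Y_J;\ZZ)=0$ for all $J\subset I$ and $i\leq|J|-2$.
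\end{Prop}

\begin{proof}
We may assume $0\leq i\leq|J|-2$. All chain complexes below are augmented.

We first observe that $[x,y]_J$ has reduced homology only in degree $|J|-1$, for any $x,y\in\Delta$. If a residue $\sigma$ meets $[x,y]$, then $\pr_\sigma x\in[x,y]$. Filter the chain complex of $[x,y]_J$ by $d(x,\pr_\sigma x)$. The associated graded complex is a direct sum over $z\in[x,y]$. The summand of $z$ is spanned by the faces of $z$ whose type $J'$ satisfies $\In(\delta(x,z))\subset J'\subset J$. It is acyclic unless $\In(\delta(x,z))=J$, and in that case it sits in degree $|J|-1$.

Fix $x\in\Delta$ and put $B_x(\sigma)=[x,\pr_\sigma x]$. If $\tau$ is a face of $\sigma$, then $B_x(\tau)\subset B_x(\sigma)$ by the gate property. Using the previous paragraph and induction on the dimension, we choose for each simplex $\sigma$ of $\Delta_J$ of dimension at most $|J|-2$ a chain $h_x(\sigma)$ in $B_x(\sigma)_J$ with
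\begin{equation}\label{cone}
\partial h_x(\sigma)+h_x(\partial\sigma)=\sigma .
\end{equation}
Write $|c|$ for the number of simplices in the support of a chain $c$. Since $|B_x(\sigma)|\leq m$ and $2^{|I|}\leq m$, we have $|h_x(\sigma)|\leq m^2$.

Call a simplex $\sigma$ of $Y_J$ \emph{good for $x$} if $B_x(\sigma)\subset Y$, and \emph{bad} otherwise. Faces of good simplices are good. We claim that a given $\sigma$ is bad for at most a proportion $4\eps_0m^2$ of the chambers $x\in\Delta$.

Choose a chamber $y\in Y$ having $\sigma$ as a face. Then $B_x(\sigma)\subset[y,x]$. Among the $q_s$ other chambers in the $s$-panel of a chamber of $Y$, at most $2\eps_0(q_s+1)\leq4\eps_0q_s$ lie outside $Y$. Follow galleries from $y$ whose type is a fixed reduced word for $v\in W_I$. We see that, among the chambers $z$ with $\delta(y,z)=v$, the proportion outside $Y$ is at most $4\eps_0\ell(v)\leq4\eps_0m$.

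Now let $x$ be uniformly distributed subject to $\delta(y,x)=w$. The set $[y,x]$ has one chamber $z_v$ with $\delta(y,z_v)=v$ for each $v$ such that $\ell(w)=\ell(v)+\ell(v^{-1}w)$, and no others. Panels of a given type have equal size, so $z_v$ is uniformly distributed among the chambers at Weyl distance $v$ from $y$. Summing over $v$ proves the claim.

Suppose that $\widetilde H_i(Y_J)\neq0$, and let $c$ be a cycle which is not a boundary, with $|c|$ minimal. For a chamber $x$, write $c=c_g+c_b$ for the decomposition into good and bad simplices. By the claim we can choose $x$ so that $|c_b|\leq4\eps_0m^2|c|$. The chain $h_x(c_g)$ lies in $Y_J$. So, by \eqref{cone}, $c$ is homologous in $Y_J$ to
$$c'=c-\partial h_x(c_g)=c_b+h_x(\partial c_g)=c_b-h_x(\partial c_b).$$
We have $|\partial c_b|\leq|I|\,|c_b|\leq m|c_b|$, and hence
$$|c'|\leq(1+m^3)|c_b|\leq8\eps_0m^5|c|<|c|.$$
This contradicts the choice of $c$.
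\end{proof}

For $Y\subset\Delta$, let $A_\Delta(Y)$ be the system which agrees with $A(Y)$ on the subsets of $I$ and is zero elsewhere.

\begin{Cor}\label{local}
If $Y$ is $2\eps_0$-dense in $\Delta$, then $A_\Delta(Y)$ is free.
\end{Cor}

\begin{proof}
We may assume $Y\neq\emptyset$. For $T\not\subset I$ the complex $C_T(A_\Delta(Y))$ is zero. For $T\subset I$ it is, up to signs and a shift, the augmented cochain complex of the finite complex $Y_{I\setminus T}$. By Proposition \ref{sph} and universal coefficients, its cohomology is free abelian and concentrated in the top degree. So Lemma \ref{crit} applies.
\end{proof}

\subsection{The filtration}
We now pass to the whole building. Fix $c_0\in\Phi$. For a residue $R$ of type $T\in\Sph$, let $w(R)$ be the longest element of the coset $\delta(c_0,R)$ of $W_T$, and put
$$\Top(R)=\{c\in R:\delta(c_0,c)=w(R)\}.$$
If $R'\subset R$, then $\ell(w(R'))\leq\ell(w(R))$. Equality holds exactly when $w(R')=w(R)$, that is, when $R'$ meets $\Top(R)$. Hence the symbols $[R]$ with $\ell(w(R))\leq l$ span a subsystem $A_l(Z)$ of $A(Z)$.

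\begin{Prop}\label{free}
Assume $q+1\geq1/\eps_0$, and let $Z\subset\Phi$ be $\eps_0$-dense.

a) The system $A(Z)$ is free, and each $A_l(Z)$ is a direct summand of it.

b) If a residue $R$ of type $T\in\Sph$ meets $Z$, then $[R]$ is nonzero in $D^T(A(Z))$.
\end{Prop}

\begin{proof}
The type of a spherical residue $R$ is contained in $\In(w(R))$. Let $\bar R$ be the residue of type $\In(w(R))$ containing $R$; then $w(\bar R)=w(R)$. If $R'\subset R$ and $w(R')=w(R)$, then $\bar R'=\bar R$. Therefore $A_l(Z)/A_{l-1}(Z)$ is a direct sum of systems indexed by the residues $\Delta$ with $\bar\Delta=\Delta$ and $\ell(w(\Delta))=l$. The summand of $\Delta$ is spanned by the residues $R\subset\Delta$ which meet both $Z$ and $\Top(\Delta)$.

Such a residue meets $Y=Z\cap\Top(\Delta)$. Indeed, take $z\in R\cap Z$ as far from $c_0$ as possible. If $z\notin\Top(R)$, there is a panel $\pi\subset R$ with $z=\pr_\pi c_0$. By density $\pi$ contains another chamber of $Z$, which is farther from $c_0$. This is impossible, so $z\in\Top(R)\subset\Top(\Delta)$.

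It follows that the summand of $\Delta$ is $A_\Delta(Y)$. A panel of $\Delta$ meeting $\Top(\Delta)$ has exactly one chamber outside $\Top(\Delta)$. Since $1/(q+1)\leq\eps_0$, the set $Y$ is $2\eps_0$-dense in $\Delta$. By Corollary \ref{local}, each $A_l(Z)/A_{l-1}(Z)$ is free, hence projective. So the filtration splits, and (a) follows.

Statement (b) does not involve $c_0$, so we may take $c_0\in R$. Then $w(R)$ is the longest element of $W_T$, and $\bar R=R$. Put $l=\ell(w(R))$. The summand of $A_l(Z)/A_{l-1}(Z)$ indexed by $R$ has $D^T=\ZZ$, generated by $[R]$. Thus $[R]$ is nonzero in $D^T(A_l(Z))$, which embeds in $D^T(A(Z))$ by (a).
\end{proof}

\begin{Rem}
For the thin building $Z=\Phi=W$, each $\Top(\Delta)$ is a single chamber, and the same filtration has the graded pieces $\ZZ_{\In(w)}$, $w\in W$. This gives the formula of Davis \cite[\S8.5]{Da}:
\begin{equation}\label{davis}
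H^i(W;\kk W)\cong\bigoplus_{w\in W}H^i(K,K^{S\setminus\In(w)};\kk).
\end{equation}
Every $T\in\Sph$ occurs here as $\In(w)$, for $w$ the longest element of $W_T$.
\end{Rem}

\subsection{Truncations}\label{trunc}
Let $\Gamma$ act on $\Phi$ by type preserving automorphisms with finite chamber stabilizers. An \emph{$\eps$-dense exhaustion} is a sequence $Z_1\subset Z_2\subset\cdots$ of $\Gamma$-invariant $\eps$-dense sets with union $\Phi$, such that each $\Gamma\backslash Z_n$ is finite.

\begin{Prop}\label{exh}
a) In case (ii) of Theorem \ref{main} there is a $\frac1{q+1}$-dense exhaustion.

b) Let $\eps>0$. In case (i) there is an $\eps$-dense exhaustion, provided that $q$ exceeds a number depending only on $\eps$ and $|S|$.
\end{Prop}

\begin{proof}[Proof of (a)]
Let $Z_n$ be the set of pairs $(c_+,c_-)$ whose codistance has length at most $n$. On a panel of $\Phi$ the codistance takes two values, and the longer one is taken at a single chamber \cite[\S5.8]{AB}. So a panel meeting $Z_n$ has at most one chamber outside $Z_n$. Every element of $Z_n$ is within gallery distance $n$ of an opposite pair. As $\Phi$ is locally finite, $\Gamma\backslash Z_n$ is finite.
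\end{proof}

For (b) we need some preparation. Put $r=|S|$, and give $\Omega=\Gamma\backslash\Phi$ the finite measure $\mu(\Gamma c)=|\Gamma_c|^{-1}$. For any $T\subset S$, the images in $\Omega$ of the residues of type $T$ form a partition. We call its members \emph{$T$-classes}. Let $E_T$ be the operator of averaging over $T$-classes in $L^2(\Omega,\mu)$. It is the orthogonal projection onto the intersection of the images of the $E_s$, $s\in T$.

If $R$ is a spherical residue, its stabilizer $\Gamma_R$ is finite. The restriction of $\mu$ to the image of $R$ is the push-forward of the counting measure on $R$, divided by $|\Gamma_R|$. So for $T\in\Sph$ the operator $E_T$ is ordinary averaging over residues of type $T$.

\begin{Lem}\label{angle}
Let $(W,S)$ be $2$-spherical, and suppose that $\eta=48r^2/\sqrt q$ is at most $1/2$. Then $\|E_TE_U-E_{T\cup U}\|\leq\eta$ for all $T,U\subset S$.
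\end{Lem}

\begin{proof}
Put $\lambda=2/\sqrt q$. We start with the estimate
\begin{equation}\label{pair}
\|E_sE_t-E_{\{s,t\}}\|\leq\lambda\qquad(s\neq t),
\end{equation}
which goes back to Feit and Higman \cite{FH}. It is enough to check it on $\ell^2(R)$ for a residue $R$ of type $\{s,t\}$. This space is an orthogonal sum of subspaces of dimension $1$ or $2$ which are invariant and irreducible under $E_s,E_t$. On those of dimension $1$ the operator in \eqref{pair} vanishes. On one of dimension $2$, the operators $E_s,E_t$ project onto two lines making an angle $\theta$, and the norm in \eqref{pair} is $\cos\theta$.

The Hecke operators $H_s=(q_s+1)E_s-1$ and $H_t=(q_t+1)E_t-1$ satisfy the braid relation. Hence a positive power of $H_sH_t$ commutes with both, and acts on our plane by a scalar. The determinant of $H_sH_t$ is $q_sq_t$, so both of its eigenvalues have absolute value $\sqrt{q_sq_t}$. Taking the trace, we get
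$$(q_s+1)(q_t+1)\cos^2\theta-q_s-q_t\leq2\sqrt{q_sq_t}.$$
Thus $\cos\theta\leq q_s^{-1/2}+q_t^{-1/2}\leq\lambda$.

Put $p_s=1-E_s$. Orthogonal projections satisfy $\|e+f\|\leq1+\|ef\|$. Applying this on the kernel of $E_{\{s,t\}}$, we see that the spectrum of $p_s+p_t$ lies in $\{0\}\cup[1-\lambda,2]$. Hence $p_sp_t+p_tp_s\geq-\lambda(p_s+p_t)$. For $L=\sum_{s\in T}p_s$ this gives
$$L^2\geq(1-(r-1)\lambda)L\geq L/2 .$$
The kernel of $L$ is the image of $E_T$, so $\|(1-E_T)f\|\leq2\|Lf\|$ for all $f$.

Let $P$ be a product of at most $2r$ operators $E_s$, $s\in T$, in which every $s\in T$ occurs. By \eqref{pair} the commutators $[p_s,E_t]$ have norm at most $2\lambda$. Moving $p_s$ to the right until it meets $E_s$, we get $\|p_sP\|\leq4r\lambda$. Since $E_TP=E_T$, it follows that
$$\|P-E_T\|\leq2\|LP\|\leq8r^2\lambda .$$
Apply this to $P_T=\prod_{s\in T}E_s$, to $P_U$, and to $P_TP_U$ with $T\cup U$ in place of $T$. The three errors add up to at most $24r^2\lambda=\eta$.
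\end{proof}

\begin{proof}[Proof of Proposition \ref{exh}(b)]
Put $\eps_j=2^{-(r+1)(j-1)}\eps$ for $j\geq1$, and $\kappa=1+2^{r+1}/\eps_r$. We take $q$ so large that $\kappa^r\eta\leq1/2$.

Let $Y_0\subset\Omega$ have finite complement. We enlarge it step by step. Given $Y_k$, call a $T$-class $P$, with $T\neq\emptyset$, \emph{heavy} if
$$P\not\subset Y_k\qquad\text{and}\qquad\mu(P\cap Y_k)>\eps_{|T|}\,\mu(P).$$
If there is a heavy class, choose a pair $(T,P)$ with $P$ a heavy $T$-class and $|T|$ maximal. Put $Y_{k+1}=Y_k\cup P$, and say that $P$ is added with type $T$ at time $k$. Since $\Omega\setminus Y_0$ is finite, the process stops at some set $Y$. We claim that
\begin{equation}\label{small}
\mu(Y)\leq2^{r+1}\kappa^r\mu(Y_0).
\end{equation}

For $T\neq\emptyset$, let $G_T$ be the union of the classes added with type $T$, and let $G_T^k$ be the union of those added before time $k$. Put $G_\emptyset=G_\emptyset^k=Y_0$ and $a=\max_T\mu(G_T)$. Fix $T$ with $|T|=j\geq1$. A class $P$ added with type $T$ at time $k(P)$ is disjoint from $G_T^{k(P)}$. Summing over these classes gives
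\begin{equation}\label{sum}
\eps_j\,\mu(G_T)\leq\sum_{U\neq T}\ \sum_P\mu\bigl(P\cap G_U^{k(P)}\bigr).
\end{equation}
For $U\subsetneq T$ the inner sum is at most $\mu(G_U)$.

Suppose that $U\not\subset T$, and put $V=T\cup U$. For a $V$-class $Q$ meeting $G_T$, let $k(Q)$ be the last time at which a class inside $Q$ was added with type $T$. At that time $Q$ was not contained in $Y_{k(Q)}$. It was not heavy either, because $|V|>|T|$. So $\mu(Q\cap Y_{k(Q)})\leq\eps_{j+1}\mu(Q)$. Put
$$B=\bigcup_Q\bigl(Q\cap G_U^{k(Q)}\bigr)\subset G_U .$$
This is a union of $U$-classes, and $E_V1_B\leq\eps_{j+1}$ everywhere. The inner sum in \eqref{sum} is at most $\mu(G_T\cap B)$, and Lemma \ref{angle} gives
\begin{align*}
\mu(G_T\cap B)&=\langle1_{G_T},E_TE_U1_B\rangle\\
&\leq\langle1_{G_T},E_V1_B\rangle+\eta a\leq\eps_{j+1}\mu(G_T)+\eta a .
\end{align*}

Put $b_j=\eta a+\max_{|U|\leq j}\mu(G_U)$. Since $2^r\eps_{j+1}=\eps_j/2$, inequality \eqref{sum} becomes
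$$\tfrac12\eps_j\,\mu(G_T)\leq2^rb_{j-1}.$$
Hence $b_j\leq\kappa b_{j-1}$, and $a\leq b_r\leq\kappa^r(\mu(Y_0)+\eta a)$. By the choice of $q$ we get $a\leq2\kappa^r\mu(Y_0)$. This proves \eqref{small}.

Let $Z\subset\Phi$ be the preimage of $\Omega\setminus Y$. It is $\Gamma$-invariant and has finitely many orbits. It is $\eps$-dense, because no $\{s\}$-class is heavy for $Y$. Given a nonempty finite set $F\subset\Omega$, choose $Y_0$ so small that the right side of \eqref{small} is less than the measure of each point of $F$. Then $Z$ contains the preimage of $F$. Finite unions of the sets so obtained form the required exhaustion.
\end{proof}

\subsection{The main computation}
By Proposition \ref{exh} and \eqref{davis}, Theorem \ref{main} follows from the next statement. In case (ii) one can take $q_0=10m^5$.

\begin{Thm}\label{main1}
Assume $q+1\geq1/\eps_0$. Let $\Gamma$ act on $\Phi$ by type preserving automorphisms with finite chamber stabilizers, and let $(Z_n)$ be an $\eps_0$-dense exhaustion. Put $X_n=X_{Z_n}$. Then statement (a) of Theorem \ref{main} holds. Moreover, there are free abelian groups $F_{j,T}$ such that for every $\kk$
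\begin{align}
H^i_c(X_n;\kk)&\cong\bigoplus_{j\leq n}\ \bigoplus_{T\in\Sph}F_{j,T}\otimes H^i(K,K^{S\setminus T};\kk),\label{fn}\\
H^i(\Gamma;\kk\Gamma)&\cong\prod_{j\geq1}\ \bigoplus_{T\in\Sph}F_{j,T}\otimes H^i(K,K^{S\setminus T};\kk)\label{fg}
\end{align}
as $\kk$-modules. For each $T$, at least one $F_{j,T}$ is nonzero, and infinitely many are nonzero if $\Gamma\backslash\Phi$ is infinite.
\end{Thm}

\begin{proof}
The chain complex $C_*(X)$ is a resolution of $\ZZ$ by permutation modules with finite stabilizers. The restriction of $\kk\Gamma$ to a finite subgroup is coinduced from the trivial group, so it has no higher cohomology. Hence $\Hom_\Gamma(C_*(X),\kk\Gamma)$ computes $H^*(\Gamma;\kk\Gamma)$. Taking the coefficient of $1\in\Gamma$ identifies this complex with the complex of cochains whose support meets each $\Gamma$-orbit in a finite set (cf. \cite[VIII.7]{Br}). Since the $X_n$ are cocompact and exhaust $X$, we get a $\Gamma$-equivariant isomorphism
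\begin{equation}\label{lim}
\Hom_\Gamma(C_*(X),\kk\Gamma)\cong\varprojlim C^*_c(X_n;\kk).
\end{equation}

Put $Z_0=\emptyset$, and let $N_j$ be the kernel of $A(Z_j)\to A(Z_{j-1})$. By Proposition \ref{free}(a) this is a surjection between free systems. So it splits, and $N_j$ is free by Lemma \ref{crit}(b). Thus $A(Z_n)\cong\bigoplus_{j\leq n}N_j$, compatibly with restriction. Put $F_{j,T}=D^T(N_j)$. Then \eqref{fn} follows from \eqref{cc} and \eqref{elem}. The complex \eqref{lim} is $\prod_jC^*(K;N_j\otimes\kk)$. This gives \eqref{fg}, and shows that the natural map $H^i(\Gamma;\kk\Gamma)\to\varprojlim H^i_c(X_n;\kk)$ is bijective.

The surjection $A(\Phi)\to A(Z_n)$ splits as well, so $H^i_c(X;\kk)\to H^i_c(X_n;\kk)$ is onto. A nonzero class in $H^i_c(X;\kk)$ comes from a nonzero class with coefficients in some $A_l(\Phi)\otimes\kk$. For large $n$ the set $Z_n$ contains all chambers within distance $l$ of $c_0$. Then restriction identifies $A_l(\Phi)$ with $A_l(Z_n)$, which is a direct summand of $A(Z_n)$. So our class is nonzero on $X_n$.

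Finally, $\bigoplus_{j\leq n}F_{j,T}=D^T(A(Z_n))$ is nonzero for $Z_n\neq\emptyset$, by Proposition \ref{free}(b). Suppose that $\Gamma\backslash\Phi$ is infinite. The residues of type $T$ meeting $Z_n$ cover only finitely many orbits of chambers, so some residue $R$ of type $T$ is disjoint from $Z_n$. It meets $Z_{n'}$ for some $n'>n$. Then $[R]$ is a nonzero element in the kernel of $D^T(A(Z_{n'}))\to D^T(A(Z_n))$. So $F_{j,T}\neq0$ for some $j>n$.
\end{proof}

\begin{Rem}
We used $2$-sphericity only to prove \eqref{pair}. Thus, for any $(W,S)$ and large $q$, Theorem \ref{main} holds for every lattice for which $\|E_sE_t-E_{\{s,t\}}\|$ is small enough, in terms of $(W,S)$, whenever $st$ has infinite order.
\end{Rem}

\section{Duality and other consequences}\label{cons}

In this section $\Gamma$ satisfies the assumptions of Theorem \ref{main1}. In particular it can be any of the groups in Theorem \ref{main}. We call a commutative ring $\kk$ \emph{admissible} if the orders of all finite subgroups of $\Gamma$ are invertible in it.

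\subsection{The duality theorem}
Let $\kk$ be admissible and let $M$ be a $\kk\Gamma$-module. Then $C_*(X;\kk)$ is a projective resolution of $\kk$. The subcomplex $C_*(X_n;\kk)$ is a finite complex of finitely generated projective modules, with dual $C^*_c(X_n;\kk)$. Hence $\Hom_{\kk\Gamma}(C_*(X;\kk),M)$ is the limit of the surjective tower of complexes
$$C_n(M)=C^*_c(X_n;\kk)\otimes_{\kk\Gamma}M,$$
and we have the Milnor exact sequence
\begin{equation}\label{milnor}
0\to{\varprojlim}^1H^{i-1}(C_n(M))\to H^i(\Gamma;M)\to\varprojlim H^i(C_n(M))\to0 .
\end{equation}

Recall that $W$ is a \emph{virtual duality group of dimension $d$} if $H^*(W;\ZZ W)$ is torsion free and concentrated in degree $d$. Cocompact reflection groups of Euclidean or hyperbolic $d$-space are examples. In this situation we call $\mathrm{St}=H^d_c(X;\ZZ)$ the Steinberg module, and we put $\mathrm{St}_n=H^d_c(X_n;\ZZ)$.

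\begin{Thm}\label{duality}
Suppose that $W$ is a virtual duality group of dimension $d$.

a) $H^i(\Gamma;\ZZ\Gamma)=0$ for $i\neq d$. The modules $\mathrm{St}_n$ are $\ZZ$-free quotients of $\mathrm{St}$, and $H^d(\Gamma;\ZZ\Gamma)=\varprojlim\mathrm{St}_n$ is torsion free and contains $\mathrm{St}$.

b) If $\Gamma\subset\operatorname{Aut}(\Phi)$, its action on $H^d(\Gamma;\ZZ\Gamma)$ extends to its commensurator.

c) For every admissible $\kk$ and every $\kk\Gamma$-module $M$ there are exact sequences, natural in $M$,
\begin{multline*}
0\to{\varprojlim}^1H_{d-i+1}(\Gamma;\mathrm{St}_n\otimes M)\to H^i(\Gamma;M)\\
\to\varprojlim H_{d-i}(\Gamma;\mathrm{St}_n\otimes M)\to0 .
\end{multline*}
\end{Thm}

\begin{proof}
a) By \eqref{davis}, the finitely generated groups $H^*(K,K^{S\setminus T};\ZZ)$ are free and concentrated in degree $d$. Now apply Theorem \ref{main1}.

b) The condition that the support of a cochain meet each orbit in a finite set depends only on the commensurability class of $\Gamma$. So the commensurator acts on the complex \eqref{lim}.

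c) By \eqref{fn}, $C^*_c(X_n;\kk)$ is a bounded complex of projective $\kk\Gamma$-modules whose only cohomology is the $\kk$-free module $\mathrm{St}_n\otimes\kk$ in degree $d$. Therefore
$$H^i(C_n(M))\cong\operatorname{Tor}^{\kk\Gamma}_{d-i}(\mathrm{St}_n\otimes\kk,M)\cong H_{d-i}(\Gamma;\mathrm{St}_n\otimes M),$$
naturally in $n$ and $M$. Substitute this into \eqref{milnor}.
\end{proof}

For a uniform lattice the tower is eventually constant, and (c) is the usual duality isomorphism.

\subsection{Cohomological dimension and finiteness}
We return to an arbitrary $W$.

\begin{Cor}\label{fin}
a) If $\kk\neq0$ is admissible, then $\cd_\kk\Gamma$ is the largest $d$ such that $H^d(W;\kk W)\neq0$.

b) Suppose that $\Gamma\backslash\Phi$ is infinite, that $\kk$ is countable, and that $H^i(W;\kk W)\neq0$. Then $H^i(\Gamma;\kk\Gamma)$ is uncountable, and $\Gamma$ is not of type $FP_i$ over $\kk$.
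\end{Cor}

\begin{proof}
a) Theorem \ref{main1} and \eqref{davis} give $H^d(\Gamma;\kk\Gamma)\neq0$. They also show that the bounded complex of projective modules $C_c^*(X_n;\kk)$ has no cohomology above degree $d$. So $H^i(C_n(M))=0$ for $i>d$, and $H^d(C_n(M))=H^d_c(X_n;\kk)\otimes_{\kk\Gamma}M$. The latter groups form a surjective tower. Hence \eqref{milnor} gives $H^i(\Gamma;M)=0$ for $i>d$.

b) The product \eqref{fg} has infinitely many nonzero factors. If $\Gamma$ were of type $FP_i$ over $\kk$, then $H^i(\Gamma;\kk\Gamma)$ would be a subquotient of a finite power of the countable group $\kk\Gamma$.
\end{proof}

\begin{Rem}
Gandini \cite{Ga} proved that a non-uniform lattice is not of type $FP_i$ for $i=\dim X$. Part (b) replaces $\dim X$ by the lowest degree in which $H^*(W;\ZZ W)$ is nonzero.

For example, join a fifth node by edges labelled $6$ to all four nodes of the diagram $\widetilde A_3$. Then $K^S$ is a $2$-sphere together with a cone on four of its points, so $H^i(K,K^S;\mathbb Q)\neq0$ for $i=2,3$. In a sufficiently thick building of this type, every lattice has rational cohomological dimension $3$, and no non-uniform lattice is finitely presented.
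\end{Rem}

\subsection{Kac--Moody groups}
Let $\Lambda$ be a minimal split Kac--Moody group over $\mathbb F_q$ with Weyl group $W_0$. Let $m_0$ be the largest order of a finite standard parabolic subgroup of $W_0$. The group $\Lambda$ acts on a twin building whose panels have $q+1$ chambers. It is transitive on pairs of opposite chambers, and the stabilizer of such a pair is a finite torus \cite[Chapter 8]{AB}. So we are in case (ii), with $W=W_0\times W_0$ and $m=m_0^2$.

\begin{Cor}
Let $q\geq10m_0^{10}$.

a) $H^i(\Lambda;\kk\Lambda)\neq0$ if and only if $H^i(W_0\times W_0;\kk[W_0\times W_0])\neq0$.

b) If $W_0$ is a virtual duality group of dimension $d$, then $H^*(\Lambda;\ZZ\Lambda)$ is torsion free and concentrated in degree $2d$, and $\Lambda$ satisfies Theorem \ref{duality} in dimension $2d$.
\end{Cor}

\begin{proof}
Part (a) is Theorem \ref{main}(b). Part (b) follows from Theorem \ref{duality} and the K\"unneth formula for $W_0\times W_0$.
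\end{proof}

The same holds for subgroups of finite index in $\Lambda$ and for their images in $\operatorname{Aut}(\Phi)$. When $W_0$ is a cocompact hyperbolic triangle group and $q$ is large, these include finitely presented simple groups with property (T), by \cite{AM}, \cite{CR} and \cite{DJ}. These simple groups therefore satisfy Theorem \ref{duality} in dimension $4$.

\begin{Rem}
The stabilizer in $\Lambda$ of a chamber $c_-\in\Phi_-$ acts on $\Phi_+$ with finite stabilizers, and its orbits are the level sets of the codistance from $c_-$. The proof of Proposition \ref{exh}(a) gives a $\frac1{q+1}$-dense exhaustion of $\Phi_+$. So Theorem \ref{main1} and its consequences also apply to the Borel subgroups of $\Lambda$, with $W=W_0$, when $q\geq10m_0^5$.
\end{Rem}

\end{document}
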